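\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

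\begin{document}

\title{Absence and presence of absolutely continuous spectrum for the Kirchhoff Laplacian on radial trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact range of the theorem of Exner, Seifert and Stollmann that a radial metric tree of finite complexity with absolutely continuous spectrum is eventually periodic. No assumption on the branching numbers is needed, and it suffices that the set of edge lengths has no finite accumulation point. This condition is optimal. Without it, not even the branching numbers need be eventually periodic: every radial tree with bounded branching numbers and edge lengths acquires an interval of purely absolutely continuous spectrum under an arbitrarily small uniform change of its edge lengths. For trees of bounded geometry we identify the energies at which this can be done.
\end{abstract}

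\section{Introduction}

A radial metric tree $\Gamma$ is described by its branching numbers $(b_n)$ and its edge lengths $(\ell_n)$. A basic question about transport on such a tree is which of these sequences allow the Kirchhoff Laplacian $H_\Gamma$ to have absolutely continuous spectrum.

Breuer and Frank \cite{BF} proved that on a discrete radial tree with bounded branching, $(b_n)$ has to be eventually periodic. For metric trees with $\inf\ell_n>0$ they proved that $(\ell_n)$ has to be bounded. Exner, Seifert and Stollmann \cite[Theorem 5.1]{ESS} showed that $((b_n,\ell_n))$ has to be eventually periodic if both sequences take finitely many values. Rohleder and Seifert \cite{RS} extended this to more general vertex conditions under the same finiteness assumptions. For independent random data one has localization \cite{DFS}.

As noted in \cite{BF}, periodicity of the lengths cannot be expected in general, since they are continuous parameters. The branching numbers, however, are integers. It is therefore natural to conjecture that they must be eventually periodic whatever the lengths are. In this paper we give the optimal form of the periodicity theorem and disprove this conjecture. Our results are as follows.
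\begin{itemize}
\item Absolutely continuous spectrum forces $(b_n)$ and $(\ell_n)$ to be bounded. It forces eventual periodicity if the set of lengths has no finite accumulation point, and asymptotic periodicity if $(\ell_n)$ has finitely many limit points, all positive (Theorem \ref{thm:rigid}). Both conditions are sharp (Proposition \ref{prop:sharp}).
\item If $(b_n)$ and $(\ell_n)$ are any bounded sequences, then an arbitrarily small uniform change of the lengths produces an interval of purely absolutely continuous spectrum (Theorem \ref{thm:flex}). Thus boundedness is the only restriction on $(b_n)$. The branching numbers may even be independent random variables (Corollary \ref{cor:random}).
\item For a tree of bounded geometry, arbitrarily small changes can produce such an interval around $E$ if and only if $E$ lies in the spectrum of every right limit (Theorem \ref{thm:energy}). So the bound of Last and Simon \cite{LS} on the absolutely continuous spectrum is attained, energy by energy, up to small perturbations.
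\end{itemize}

The proofs rest on three ingredients:
\begin{enumerate}
\item a version of the theorem of Breimesser, Pearson and Remling \cite{BP,Rem07,Rem11} that needs no bounds on the tree;
\item a perturbation that makes the transfer matrices bounded at one energy, in the spirit of the approximation of cocycles by bounded ones due to Avila, Bochi and Damanik \cite{ABD};
\item a second perturbation that spreads boundedness from one energy to an interval.
\end{enumerate}
The first ingredient yields Theorem \ref{thm:rigid} along the lines of \cite{BF,ESS,Rem11}. The third is the main new step. We imitate the free Jacobi matrix by a chain of resonators, as in the tight-binding approximation, and then cancel the error of the imitation exactly, on the whole band, by two counterterms per resonator. For disordered point scatterers, cancellation of backscattering on an interval has been obtained to low orders of perturbation theory; see \cite{YVT} and the references there.

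Section 2 fixes notation, and Sections 3 to 5 treat the three ingredients in turn. The main theorems are stated and proved in Section 6.

\section{Radial trees and reflection coefficients}

Let $\Gamma=\Gamma(b,\ell)$ be the rooted metric tree in which one edge leaves the root, and each vertex of generation $n\ge1$ has $b_n\in\{2,3,\dots\}$ forward neighbors and distance $t_n=\ell_1+\dots+\ell_n$ from the root. Put $t_0:=0$. We always assume $t_n\to\infty$, since otherwise the spectrum is discrete \cite[Theorem 4.1]{Sol}. We say that $\Gamma$ has \emph{bounded geometry} if $(b_n)$, $(\ell_n)$ and $(1/\ell_n)$ are bounded.

The operator $H_\Gamma$ is associated with the form $\int_\Gamma\abs{u'}^2$ on the continuous $H^1$-functions vanishing at the root. Let $g:=b_1\cdots b_n$ on $(t_n,t_{n+1})$. Let $A_j$ be the operator $-g^{-1}(gu')'$ in $L_2((t_j,\infty),g\,dt)$ with a Dirichlet condition at $t_j$.

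\begin{proposition}[{\cite{NS}, \cite[Theorem 3.5]{Sol}}]\label{prop:dec}
$H_\Gamma$ is unitarily equivalent to an orthogonal sum of copies of the operators $A_j$, $j\ge0$, each of which occurs at least once.
\end{proposition}

If $-(gu')'=k^2gu$, then the vectors $y_n:=\sqrt{g(t_n+)}\,(u(t_n),u'(t_n+)/k)^\top$ satisfy $y_n=T_n(k)y_{n-1}$, where
\[
T_n(k):=D_ne^{k\ell_nJ},\qquad D_n:=\diag(b_n^{1/2},b_n^{-1/2}),\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We write $T_{n,m}:=T_m\cdots T_{n+1}$. In the projective coordinate
\[
[y]:=\frac{y^{(1)}+iy^{(2)}}{y^{(1)}-iy^{(2)}}
\]
real lines correspond to points of the unit circle, and $T_n(k)^{-1}$ acts as
\[
\Phi_n(z):=e^{2ik\ell_n}\frac{z-r_n}{1-r_nz},\qquad r_n:=\frac{b_n-1}{b_n+1}\in[\tfrac13,1).
\]
Let $d$ be the hyperbolic metric $2\abs{dz}/(1-\abs z^2)$ on the unit disc $\D$. For real $k$ the maps $\Phi_n$ are isometries, and
\begin{equation}\label{eq:norm}
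d\bigl(0,\Phi_{n+1}\circ\dots\circ\Phi_m(0)\bigr)=2\log\norm{T_{n,m}(k)}.
\end{equation}
For $k$ in the upper half-plane $\C^+$ put $q_n:=e^{-2\ell_n\Im k}$. Then $\Phi_n$ maps $\overline\D$ into $\{\abs z\le q_n\}$ and contracts $d$ by the factor $q_n$.

For $k\in\C^+$ let $u$ be the Weyl solution, so that $u,u'\in L_2(g\,dt)$, and define the \emph{reflection coefficients} $f_n(k):=[y_n]$. Then $f_{n-1}=\Phi_n(f_n)$, and the Weyl function of $A_n$ is
\begin{equation}\label{eq:m}
m_n(k^2)=\frac{u'(t_n+)}{u(t_n)}=ik\,\frac{1-f_n(k)}{1+f_n(k)}.
\end{equation}
Green's formula
\[
-g(t_n+)\abs{u(t_n)}^2\,m_n(k^2)=\int_{t_n}^\infty g\,\bigl(\abs{u'}^2-k^2\abs u^2\bigr)\,dt
\]
shows that $m_n(k^2)/(ik)$ has positive real part, that is, $\abs{f_n}<1$. For $k=i$ the integral is at least $g(t_n+)\abs{u(t_n)}^2$, because $g$ is nondecreasing. Hence $m_n(-1)\le-1$, and
\begin{equation}\label{eq:sign}
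f_n(i)\le0.
\end{equation}

We use the same symbol for a bounded holomorphic function and its boundary values. For $I\subseteq(0,\infty)$ we write $I^2:=\{k^2;\ k\in I\}$. Put
\[
\Lambda:=\{k>0;\ \abs{f_0(k)}<1\}.
\]
Up to null sets this set does not change when $f_0$ is replaced by $f_n$. By \eqref{eq:m} and Proposition \ref{prop:dec}, $\Lambda^2$ is an essential support of the absolutely continuous part of $H_\Gamma$. In particular, $\sigma_\ac(H_\Gamma)\ne\emptyset$ if and only if $\abs\Lambda>0$.

\begin{definition}
$H_\Gamma$ has a \emph{band at} $E$ if some open interval containing $E$ lies in $\sigma(H_\Gamma)$ and the spectrum in that interval is purely absolutely continuous.
\end{definition}

The following criterion is standard for Schr\"odinger operators \cite{Sim}.

\begin{lemma}\label{lem:bounded}
Assume $\limsup\ell_n>0$. If $\norm{T_{0,n}(k)}$ is bounded uniformly in $n$ and in $k$ from an open interval $I\subseteq(0,\infty)$, then $H_\Gamma$ has a band at every point of $I^2$.
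\end{lemma}

\begin{proof}
Fix $j$. The functions $\Phi_{j+1}\circ\dots\circ\Phi_n(0)$ are bounded by $1$ on $\C^+$ and, by \eqref{eq:norm}, by some $c<1$ on $I$. Along indices with $\ell_n$ bounded away from $0$, the distance $d(\Phi_n(0),f_{n-1})$ is bounded for fixed $k\in\C^+$. By contraction, the functions converge to $f_j$ along these indices. The Poisson formula now gives $\limsup\abs{f_j}\le c$ at each point of $I$. So $m_j$ is bounded near each point of $I^2$, and $\Im m_j(E+i0)>0$ a.e.\ on $I^2$. Apply Proposition \ref{prop:dec}.
\end{proof}

\section{Right limits}

Reflection from the left is described by the maps
\[
\Psi_n(z):=\frac{e^{2ik\ell_n}z+r_n}{1+r_ne^{2ik\ell_n}z}=\frac1{\Phi_n^{-1}(1/z)}.
\]
For $k\in\C^+$ they also contract $d$ by the factor $q_n$. For real $k$ we have $\overline{\Psi_n(\bar z)}=\Phi_n^{-1}(z)$. Put $h_0:=0$ and $h_n:=\Psi_n(h_{n-1})$.

For $\inf\ell_n>0$ the next result corresponds to \cite[Theorem 16]{BF}. The proof is the argument of Breimesser and Pearson \cite{BP}, which becomes short for bounded functions.

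\begin{proposition}\label{prop:bpr}
Let $n_j\to\infty$, and let $f_{n_j}\to f$ and $h_{n_j}\to h$ locally uniformly on $\C^+$. Then $f=\bar h$ a.e.\ on $\Lambda$.
\end{proposition}

\begin{proof}
For $c\in\D$ put $h_n^c:=\Psi_n\circ\dots\circ\Psi_1(\bar c)$. On $\C^+$ we have $d(h_n^c,h_n)\le e^{-2t_n\Im k}d(c,0)$, so $h^c_{n_j}\to h$. For a.e.\ $k\in\Lambda$,
\[
\abs{f_n-\overline{h_n^c}}\le d(f_n,\overline{h_n^c})=d(f_0,c).
\]
Uniformly bounded holomorphic functions that converge in $\C^+$ have weak-$*$ convergent boundary values in $L_\infty(\R)$, because the Poisson kernels span a dense subspace of $L_1(\R)$. Therefore $\abs{f-\bar h}\le\delta$ a.e.\ on $\{k\in\Lambda;\ d(f_0(k),c)<\delta\}$. For each $\delta>0$, countably many of these sets cover $\Lambda$.
\end{proof}

The first half of the next corollary extends \cite[Theorem 2]{BF}. The second is an analogue of the theorem of Simon and Spencer \cite{SS} on high barriers.

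\begin{corollary}\label{cor:bdd}
If $\abs\Lambda>0$, then $(\ell_n)$ and $(b_n)$ are bounded.
\end{corollary}

\begin{proof}
By induction, $h_n(i)\ge r_n\ge\frac13$ for $n\ge1$. By Montel's theorem, every sequence $n_j\to\infty$ has a subsequence as in Proposition \ref{prop:bpr}. Recall that a bounded holomorphic function is determined by its boundary values on $\Lambda$. If $\ell_{n_j+1}\to\infty$, then $f\equiv0$, hence $h\equiv0$, although $h(i)\ge\frac13$. If $b_{n_j}\to\infty$, then $h(i)=1$, hence $h\equiv1$ and $f\equiv1$, contradicting \eqref{eq:sign}.
\end{proof}

For the rest of this section let $\Gamma$ have bounded geometry. A \emph{right limit} is a two-sided sequence $\omega$ which is the pointwise limit of $((b_{n+n_j},\ell_{n+n_j}))_n$ for some $n_j\to\infty$.

A two-sided sequence $\omega$ of bounded geometry defines points $t_n$ with $t_0=0$, a weight $g$, and an operator $A_\omega=-g^{-1}(gu')'$ in $L_2(\R,g\,dt)$. Using the maps that belong to $\omega$, put
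\[
f^\omega:=\lim_{n\to\infty}\Phi_1\circ\dots\circ\Phi_n(z_n),\qquad
h^\omega:=\lim_{n\to\infty}\Psi_0\circ\dots\circ\Psi_{-n}(z_n).
\]
By contraction, the limits exist and are independent of $z_n\in\overline\D$. The convergence is locally uniform in $k\in\C^+$, and uniform in $(z_n)$ and in all $\omega$ obeying given bounds. Thus $f^\omega$ and $h^\omega$ depend continuously on $\omega$, and $f_{n_j}\to f^\omega$, $h_{n_j}\to h^\omega$ if $\omega$ is the right limit along $(n_j)$. In particular, every right limit satisfies
\begin{equation}\label{eq:refl}
f^\omega=\overline{h^\omega}\quad\text{a.e.\ on }\Lambda.
\end{equation}

\begin{lemma}\label{lem:det}
If $\abs\Lambda>0$, then two right limits that agree for $n\le0$ also agree for $n=1$.
\end{lemma}

\begin{proof}
They have the same $h^\omega$, hence the same $f^\omega$ by \eqref{eq:refl}. As $\kappa\to\infty$ we have $f^\omega(i\kappa)=-r_1e^{-2\kappa\ell_1}(1+o(1))$, which determines $\ell_1$ and $b_1$.
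\end{proof}

The function $F^\omega:=(1+f^\omega h^\omega)/(1-f^\omega h^\omega)$ has positive real part on $\C^+$. Let $\mu^\omega$ be the measure on $\R$ in its Herglotz representation.

\begin{lemma}\label{lem:spec}
An open interval $I\subseteq(0,\infty)$ satisfies $I^2\cap\sigma(A_\omega)=\emptyset$ if and only if $\mu^\omega(I)=0$.
\end{lemma}

\begin{proof}
Put $W_+:=\frac{1-f^\omega}{1+f^\omega}$ and $W_-:=\frac{1-h^\omega}{1+h^\omega}$. By Green's formula, the Weyl solution at $+\infty$ has $[y_n]\in\D$ for all $n$, and the one at $-\infty$ has $1/[y_n]\in\D$. Hence the Weyl functions of $A_\omega$ at $0+$ are $m_\pm(k^2)=ikW_\pm(k)$. The spectrum is the union of the supports of the measures of the diagonal entries
\[
M_{11}=\frac{-1}{m_++m_-},\qquad M_{22}=\frac{m_+m_-}{m_++m_-}
\]
of the Weyl matrix \cite[Section 9.6]{Tes}. Now
\[
F^\omega=\frac1{W_++W_-}+\frac1{W_+^{-1}+W_-^{-1}}=\frac ki\,M_{11}(k^2)+\frac1{ik}\,M_{22}(k^2),
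\]
and both summands have positive real part. So $\mu^\omega(I)=0$ if and only if both extend continuously to $I$ with imaginary values. This means that $M_{11}$ and $M_{22}$ extend continuously to $I^2$ with real values.
\end{proof}

Define
\[
\sigma_*(\Gamma):=\bigcap_{\omega\text{ right limit}}\sigma(A_\omega).
\]
By \eqref{eq:refl}, $\Re F^\omega\ge1$ a.e.\ on $\Lambda$. Lemma \ref{lem:spec} therefore gives the inclusion of Last and Simon \cite{LS} in our setting:
\begin{equation}\label{eq:LS}
\sigma_\ac(H_\Gamma)\cap(0,\infty)\subseteq\sigma_*(\Gamma).
\end{equation}

\begin{lemma}\label{lem:steer}
Let $k_0^2\in\sigma_*(\Gamma)$, and let $I\subseteq(0,\infty)$ be an open interval containing $k_0$. There are $L,n_0\in\N$ such that for all $n\ge n_0$ and all lines $\xi,\xi'$ through $0$ in $\R^2$ there is $k\in I$ with $T_{n,n+L}(k)\xi=\xi'$.
\end{lemma}

\begin{proof}
Otherwise there are $n_j\ge2j$ and lines $\xi_j,\xi_j'$ with $T_{n_j-j,n_j+j}(k)\xi_j\ne\xi_j'$ for all $k\in I$. We may assume that $(n_j)$ defines a right limit $\omega$. The functions
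\[
\tilde f_j:=\Phi_{n_j+1}\circ\dots\circ\Phi_{n_j+j}([\xi_j']),\qquad
\tilde h_j:=\Psi_{n_j}\circ\dots\circ\Psi_{n_j-j+1}(\overline{[\xi_j]})
\]
map $\C^+$ to $\D$ and extend continuously to $\R$ with modulus $1$. Our assumption says that $\tilde f_j\tilde h_j\ne1$ on $I$. Hence the Herglotz measure of $(1+\tilde f_j\tilde h_j)/(1-\tilde f_j\tilde h_j)$ vanishes on $I$. These functions converge to $F^\omega$, so their measures converge vaguely to $\mu^\omega$. Thus $\mu^\omega(I)=0$, contradicting Lemma \ref{lem:spec}.
\end{proof}

\section{Bounded transfer matrices at one energy}

In this section and the next we fix $k_0>0$ and a sequence $(b_n)$ bounded by $B$. Only the lengths will be changed.

Suppose that matrices $P_i\in\SL$ satisfy $P_i=T_i(k_0)P_{i-1}$ for $n<i\le m$. Let $\tilde T$ denote the transfer matrices for other lengths $\tilde\ell_i$. With
\[
X_i:=P_{i-1}^{-1}JP_{i-1},\qquad \vartheta_i:=k\tilde\ell_i-k_0\ell_i
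\]
we have $\tilde T_i(k)=P_ie^{\vartheta_iX_i}P_{i-1}^{-1}$. Hence, for all $k\in\C$,
\begin{equation}\label{eq:U}
\tilde T_{n,m}(k)=P_mU_{n,m}P_n^{-1},\qquad U_{n,m}:=e^{\vartheta_mX_m}\cdots e^{\vartheta_{n+1}X_{n+1}}.
\end{equation}

Call an index $i$ \emph{$\gamma$-regular} if $\abs{\sin2k_0\ell_i}\ge\gamma$. Put $Q:=[-\frac12,\frac12]^2$. The local step in the next proof is an elementary one-energy relative of the malleability property of Avila and Damanik \cite{AD}.

\begin{lemma}\label{lem:control}
Let $\gamma,\eta,C_0>0$, and let $G\colon Q\to\SL$ be continuous. There is $N_0\in\N$ with the following property. Suppose that $\norm{P_i}\le C_0$ for $n\le i\le m$, and that $(n,m]$ contains $N_0$ disjoint triples $\{i-1,i,i+1\}$ with $\gamma$-regular $i$. Then there are continuous functions $\tilde\ell_i\colon Q\to[\ell_i-\eta,\ell_i+\eta]$, $n<i\le m$, such that $U_{n,m}=G(p)$ for $k=k_0$ and all $p\in Q$.
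\end{lemma}

\begin{proof}
Consider one triple, and put $\theta:=k_0\ell_i$ and $Y:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Conjugation by $P_{i-1}$ turns $X_{i-1},X_i,X_{i+1}$ into
\[
D_{i-1}JD_{i-1}^{-1},\qquad J,\qquad e^{-\theta J}D_i^{-1}JD_ie^{\theta J}.
\]
Modulo multiples of $J$, the first and third of these matrices are
\[
\tfrac12(b_{i-1}-b_{i-1}^{-1})\,Y\qquad\text{and}\qquad-\tfrac12(b_i-b_i^{-1})\,(Y\cos2\theta+YJ\sin2\theta).
\]
Since $J,Y,YJ$ is a basis of $\mathfrak{sl}_2(\R)$, the triples $(X_{i-1},X_i,X_{i+1})$ lie in a compact set of bases that depends only on $B,\gamma,C_0$. By the inverse function theorem there is a neighborhood $V$ of $\Id$ in $\SL$, the same for all triples, on which
\[
(\vartheta_{i-1},\vartheta_i,\vartheta_{i+1})\mapsto e^{\vartheta_{i+1}X_{i+1}}e^{\vartheta_iX_i}e^{\vartheta_{i-1}X_{i-1}}
\]
has a continuous right inverse with values in $[-k_0\eta,k_0\eta]^3$.

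As $Q$ is contractible and $\SL$ is connected, there is a homotopy $G^\tau$ from $G^0=\Id$ to $G^1=G$. For large $N_0$, all the factors $G^{j/N_0}(p)\,G^{(j-1)/N_0}(p)^{-1}$ lie in $V$. Realize the $j$th factor on the $j$th triple, and leave the other lengths unchanged.
\end{proof}

\begin{definition}
Let $(\I_n)$ be intervals contained in a fixed compact subset of $(0,\infty)$. We call $(\I_n)$ \emph{steering} if there are $L,n_0\in\N$ such that for all $n\ge n_0$ and all lines $\xi,\xi'$ one can choose $\ell_i\in\I_i$, $n<i\le n+L$, with $T_{n,n+L}(k_0)\xi=\xi'$.
\end{definition}

\begin{proposition}\label{prop:one}
Let $(\I_n)$ be steering and $0<4\eta<\inf\bigcup_n\I_n$. There are $\gamma>0$ and lengths with $\dist(\ell_n,\I_n)\le2\eta$ such that $\sup_n\norm{T_{0,n}(k_0)}<\infty$ and the $\gamma$-regular indices have bounded gaps.
\end{proposition}

\begin{proof}
All transfer matrices in this proof are taken at $k_0$. For small $\gamma$ we can choose $\ell_n^\circ$ with $\dist(\ell_n^\circ,\I_n)\le\eta$ such that every index is $\gamma$-regular for $\ell^\circ$. Since $\norm{T_i}\le B^{1/2}$, the number $K:=B^{(L+1)/2}$ bounds the norm of any product of $L+1$ matrices $T_i$.

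(i) We claim that there is $L'$ such that for every $n$ there are $m\in(n,n+L']$ and lengths within $\eta$ of $\ell^\circ$ with $\norm{T_{n,m}}\ge2K$. Take $N_0$ from Lemma \ref{lem:control} for $C_0=2K$ and the constant map $G=\diag(4K^2,1/(4K^2))$, and put $L':=3N_0$. If $\ell^\circ$ itself fails for every $m\in(n,n+L']$, the lemma applies with $P_n=\Id$. It gives lengths for which $T_{n,n+L'}=P_{n+L'}G$, and this matrix has norm at least $2K$.

(ii) Put $\ell_i:=\ell_i^\circ$ for $i\le n_0$, and proceed inductively. Suppose the lengths are chosen up to $n$. By the singular value decomposition, $T_{0,n}$ differs from a rank one matrix $\norm{T_{0,n}}\,vw^\top$, with unit vectors $v,w$, by a matrix of norm at most $1$. We choose the next lengths in three steps.
\begin{itemize}
\item Put $\ell_{n+1}:=\ell_{n+1}^\circ$.
\item By (i), choose $m$ and the lengths on $(n+L+1,m]$ so that $\norm{T_{n+L+1,m}}\ge2K$.
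\item By steering, choose the lengths on $(n+1,n+L+1]$ so that $T_{n,n+L+1}v$ lies in the most contracted direction of $T_{n+L+1,m}$.
\end{itemize}
Then $\abs{T_{n,m}v}\le K/(2K)=\frac12$ and $m-n\le1+L+L'$. Therefore
\[
\norm{T_{0,m}}\le\tfrac12\norm{T_{0,n}}+B^{(1+L+L')/2}.
\]
So the norms are bounded at the ends of these stages, and hence everywhere. Each stage begins with a $\gamma$-regular index.
\end{proof}

\section{From one energy to a band}

For $s\in\C$ and $p=(\alpha,\beta)\in Q$ let
\begin{equation}\label{eq:S}
S(s,p):=\frac1{\sqrt{1-\beta}}\begin{pmatrix}s+\alpha&\beta-1\\1&0\end{pmatrix}=\begin{pmatrix}1&s\\0&1\end{pmatrix}S(0,p).
\end{equation}
For $p=0$ this is the transfer matrix of the free Jacobi matrix, whose spectrum is $[-2,2]$. We show that the two parameters $\alpha,\beta$ can compensate any small perturbation that is holomorphic in $s$, however it varies from site to site.

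\begin{lemma}\label{lem:fix}
There is $\eta_0>0$ with the following property. For $j\ge0$ let $M_j(s,p)$ be a matrix function that is continuous on $\{\abs s\le5\}\times Q$, holomorphic in $s$, and $\SL$-valued for real $s$. Assume $\norm{M_j(s,p)-S(s,p)}\le\eta_0$ throughout. Then there are $p_j\in Q$ such that
\[
\sup_{j\ge0}\ \sup_{s\in[-1,1]}\norm{M_j(s,p_j)\cdots M_0(s,p_0)}<\infty.
\]
\end{lemma}

\begin{proof}
We put $s=\zeta+\zeta^{-1}$ and look for an orbit of the M\"obius maps $M_j$ close to the fixed point $\zeta$ of $S(s,0)$.

(i) Let $\mathcal W$ be the Banach algebra of Laurent series $z=\sum_{\nu\in\Z}z_\nu\zeta^\nu$ with real coefficients and norm $\norm z=\sum_\nu2^{\abs\nu}\abs{z_\nu}<\infty$. Here $\norm{\zeta^{\pm1}}=2$ and $\norm s=4$. By Cauchy's estimates, the entries of $M_j(s,p)-S(s,p)$ belong to $\mathcal W$ and have norm at most $\eta_0\sum_n(4/5)^n=5\eta_0$.

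Let $\norm z,\abs\alpha,\abs\beta\le\delta$. If $\delta\le\frac12$ and $\eta_0$ are small, the denominator of the M\"obius image $M_j(s,p)\cdot(\zeta+z)$ is close to $\zeta$, and hence invertible in $\mathcal W$. The image differs from $s+\alpha-(1-\beta)/(\zeta+z)$ by $O(\eta_0)$. Expanding the fraction gives
\begin{equation}\label{eq:expand}
M_j(s,p)\cdot(\zeta+z)=\zeta+\zeta^{-2}z+\alpha+\beta\zeta^{-1}+\mathcal E_j(z,p),
\end{equation}
where $\norm{\mathcal E_j(z,p)}\le C(\delta^2+\eta_0)$ with an absolute constant $C$.

(ii) Given $w_j\in\mathcal W$ with $W:=\sup_j\norm{w_j}<\infty$, we solve
\begin{equation}\label{eq:lin}
z_{j+1}=\zeta^{-2}z_j+\alpha_j+\beta_j\zeta^{-1}+w_j\qquad(j\ge0).
\end{equation}
For $\nu\notin\{0,-1\}$, comparing coefficients of $\zeta^\nu$ gives $z_{j+1,\nu}=z_{j,\nu+2}+w_{j,\nu}$. These equations are satisfied by
\[
z_{j,\nu}:=\sum_{i=1}^jw_{j-i,\,\nu+2i-2}\quad(\nu\ge1),\qquad
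z_{j,\nu}:=-\sum_{i=0}^\infty w_{j+i,\,\nu-2i-2}\quad(\nu\le0).
\]
The two remaining equations are satisfied by
\[
\alpha_j:=z_{j+1,0}-z_{j,2}-w_{j,0},\qquad\beta_j:=z_{j+1,-1}-z_{j,1}-w_{j,-1}.
\]
Because of the weights $2^{\abs\nu}$,
\[
\norm{z_j}\le W\sum_{i\ge1}4^{1-i}+W\sum_{i\ge0}4^{-1-i}=\tfrac53W,\qquad\abs{\alpha_j},\abs{\beta_j}\le5W.
\]

(iii) Fix $\delta$ and then $\eta_0$ so small that (i) applies and $5C(\delta^2+\eta_0)\le\delta$. Let $\mathcal K$ be the set of sequences $((z_j,p_j))_{j\ge0}$ with $\norm{z_j},\abs{\alpha_j},\abs{\beta_j}\le\delta$. It is convex, and compact for coefficientwise convergence. Send an element of $\mathcal K$ to the solution from (ii) with $w_j=\mathcal E_j(z_j,p_j)$. This maps $\mathcal K$ into itself.

The map is continuous. Indeed, on $\mathcal K$ coefficientwise convergence of $z_j$ implies uniform convergence on $\abs\zeta=1$. The denominators in \eqref{eq:expand} are bounded away from $0$ there, so $\mathcal E_j(z_j,p_j)$ converges uniformly on $\abs\zeta=1$, hence coefficientwise. The series in (ii) have geometric majorants. By the Schauder--Tychonoff theorem, the map has a fixed point.

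(iv) For this fixed point, \eqref{eq:expand} and \eqref{eq:lin} give
\[
M_j(s,p_j)\cdot(\zeta+z_j(\zeta))=\zeta+z_{j+1}(\zeta)\qquad(\abs\zeta=1).
\]
For $s\in[-1,1]$ we can take $\abs\zeta=1$ with $\Im\zeta\ge\sqrt3/2$. Since $\abs{z_j(\zeta)}\le\frac12$, all the points $\zeta+z_j(\zeta)$ then lie in one compact subset of $\C^+$. The matrices in $\SL$ that send some point of this set into the set form a bounded family.
\end{proof}

\begin{proposition}\label{prop:band}
Let $\Gamma(b,\ell)$ have bounded geometry. Assume that $\sup_n\norm{T_{0,n}(k_0)}<\infty$ and that, for some $\gamma>0$, the $\gamma$-regular indices have bounded gaps. For every $0<\eta<\inf\ell_n$ there are lengths with $\abs{\tilde\ell_n-\ell_n}\le\eta$ and an open interval $I\ni k_0$ such that
\[
\sup_n\ \sup_{k\in I}\norm{\tilde T_{0,n}(k)}<\infty.
\]
\end{proposition}

\begin{proof}
We use \eqref{eq:U} with $P_n=T_{0,n}(k_0)$, and let $C_0:=\sup_n\norm{P_n}$. Then
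\[
\norm{X_n}\le C_0^2,\qquad(X_n)_{12}=\abs{P_{n-1}e_2}^2\ge C_0^{-2}.
\]
Two large parameters $\rho$ and $N$ will be chosen, in this order. Put
\[
\Delta:=\diag(\rho,\rho^{-1}),\qquad k=k_0+\frac s{N\rho^2}\quad(s\in\C,\ \abs s\le5).
\]
We divide $\N$ into consecutive blocks $(n_j,n_{j+1}]$, $j\ge0$, starting from $n_0=0$. Each block consists of a \emph{mirror} followed by a \emph{cavity}. The estimates below are uniform in $j$, $s$ and $p$. The constants do not depend on $N$, and they depend on $\rho$ only where indicated.

(i) \emph{Mirrors.} Apply Lemma \ref{lem:control} to $G(p):=\Delta^{-1}S(0,p)\Delta$. Since the regular indices have bounded gaps, there is $L_\rho$ such that the lemma applies to any $L_\rho$ consecutive indices. A mirror consists of $L_\rho$ indices and carries the lengths $\tilde\ell_n(p)$ given by the lemma. Passing from $k_0$ to $k$ changes each $\vartheta_n$ by $O(1/N)$. So the product $U$ in \eqref{eq:U}, taken over the mirror, satisfies
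\[
\Delta U^{\mathrm{mir}}\Delta^{-1}=S(0,p)+O_\rho(N^{-1}).
\]

(ii) \emph{Cavities.} The cavity is the shortest stretch after the mirror on which $\sum\ell_n(X_n)_{12}\ge N$. It has $O(N)$ indices, and the sum equals $N+O(1)$. We leave its lengths unchanged. Then $\vartheta_n=s\ell_n/(N\rho^2)$ and $\sum\norm{\vartheta_nX_n}=O(\rho^{-2})$, so that
\[
U^{\mathrm{cav}}=\Id+\frac s{N\rho^2}\sum\ell_nX_n+O(\rho^{-4}).
\]
Conjugation by $\Delta$ multiplies the upper right entry by $\rho^2$ and the lower left entry by $\rho^{-2}$. Hence
\[
\Delta U^{\mathrm{cav}}\Delta^{-1}=\begin{pmatrix}1&s\\0&1\end{pmatrix}+O(\rho^{-2}+N^{-1}).
\]

(iii) By \eqref{eq:S}, the matrix $M_j(s,p):=\Delta U^{\mathrm{cav}}U^{\mathrm{mir}}\Delta^{-1}$ of the $j$th block satisfies
\[
M_j(s,p)=S(s,p)+O(\rho^{-2})+O_\rho(N^{-1}).
\]
It is continuous in $(s,p)$, entire in $s$, and $\SL$-valued for real $s$. Choose $\rho$ and then $N$ so that the error is at most $\eta_0$. Take $(p_j)$ from Lemma \ref{lem:fix}, and give the $j$th mirror the lengths $\tilde\ell_n(p_j)$. Then
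\[
\tilde T_{0,n_{j+1}}(k)=P_{n_{j+1}}\Delta^{-1}M_j(s,p_j)\cdots M_0(s,p_0)\Delta
\]
is bounded uniformly in $j$ and in real $k$ with $\abs{k-k_0}\le1/(N\rho^2)$. Since the blocks have bounded size, the same holds for all $\tilde T_{0,n}(k)$.
\end{proof}

\section{Absolutely continuous spectrum on trees}

We begin with the periodicity theorem. Part (c) contains \cite[Theorem 5.1]{ESS}.

\begin{theorem}\label{thm:rigid}
Let $\Gamma=\Gamma(b,\ell)$ be any radial tree with $\sigma_\ac(H_\Gamma)\ne\emptyset$.
\begin{enumerate}
\item[(a)] The sequences $(b_n)$ and $(\ell_n)$ are bounded.
\item[(b)] If $(\ell_n)$ has only finitely many limit points, and $0$ is not one of them, then there is a periodic sequence $((\hat b_n,\hat\ell_n))$ with $b_n=\hat b_n$ for large $n$ and $\ell_n-\hat\ell_n\to0$.
\item[(c)] If the set $\{\ell_n;\ n\in\N\}$ has no accumulation point in $[0,\infty)$, then $((b_n,\ell_n))$ is eventually periodic.
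\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Corollary \ref{cor:bdd}.

In (b), $\Gamma$ has bounded geometry by (a). Let $\ell_n^*$ be a limit point nearest to $\ell_n$. Then $\ell_n-\ell_n^*\to0$, and the sequence $a_n:=(b_n,\ell_n^*)$ takes finitely many values and has the same right limits as $\Gamma$. The right limits form a compact shift-invariant set. By Lemma \ref{lem:det} and compactness, there is $N$ such that in all right limits each letter is one and the same function of the preceding $N$ letters. For large $n$ the word $a_{n-N}\dots a_n$ occurs infinitely often in $(a_n)$, and hence it occurs in a right limit. So $(a_n)$ eventually obeys a recursion on a finite set, and it is eventually periodic.

In (c), the set of lengths is finite by (a), and the claim follows from (b).
\end{proof}

Neither condition on the lengths can be relaxed, even for binary trees. The second example below is the familiar limit-periodic construction; compare \cite{PT}.

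\begin{proposition}\label{prop:sharp}
Let $\mathcal L\subseteq(0,\infty)$ and $b_n\equiv2$.
\begin{enumerate}
\item[(a)] If $\mathcal L$ has an accumulation point in $[0,\infty)$, then there is a sequence $(\ell_n)$ in $\mathcal L$, not eventually periodic, with $\sigma_\ac(H_\Gamma)\ne\emptyset$.
\item[(b)] If $\mathcal L$ is compact and infinite, then there is a sequence $(\ell_n)$ in $\mathcal L$ with infinitely many limit points and $\sigma_\ac(H_\Gamma)\ne\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be an accumulation point of $\mathcal L$.

(a) Choose distinct $\lambda_j\in\mathcal L$, $j\ge0$, with $\sum\abs{\lambda_j-\lambda}<\infty$. Put $\ell_{2j-1}:=\lambda_0$ and $\ell_{2j}:=\lambda_j$. The two-step transfer matrices are a summable perturbation, locally uniformly in $k$, of a constant matrix with trace
\[
\tfrac94\cos k(\lambda_0+\lambda)+\tfrac14\cos k(\lambda_0-\lambda).
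\]
This matrix is elliptic near $k=\pi/(2\lambda_0+2\lambda)$. So the products are uniformly bounded there, and Lemma \ref{lem:bounded} applies.

(b) Start with the constant two-sided sequence $\omega_0$ with lengths $\lambda$, and with a compact interval $K_0\subseteq(0,\infty)$ on which its transfer matrix is elliptic. Suppose that $\omega_j$ has period $2^j$ and that its monodromy matrix is elliptic on the compact set $K_j$. The square of this matrix is elliptic except at the finitely many zeros of the trace in $K_j$. Remove a neighborhood of these zeros of measure at most $2^{-j-2}\abs{K_0}$ to obtain a compact set $K_{j+1}$. Define $\omega_{j+1}$ by replacing $\lambda$ with $\lambda_j$ at the odd multiples of $2^j$. Here $\lambda_j\in\mathcal L\setminus\{\lambda,\lambda_0,\dots,\lambda_{j-1}\}$ is so close to $\lambda$ that the new monodromy matrix is elliptic on $K_{j+1}$.

Almost everywhere on $K_j$, both $f^{\omega_j}$ and $\overline{h^{\omega_j}}$ equal the unique fixed point in $\overline\D$ of the monodromy map. Let $\omega:=\lim\omega_j$ and $K:=\bigcap K_j$, so that $\abs K>0$. Weak-$*$ convergence gives $f^\omega=\overline{h^\omega}$ a.e.\ on $K$. Since $f^\omega h^\omega\not\equiv1$, it follows that $\abs{f^\omega}<1$ a.e.\ on $K$. The restriction of $\omega$ to $\N$ has the required properties.
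\end{proof}

We now come to the main result. It is a converse to Theorem \ref{thm:rigid}(a).

\begin{theorem}\label{thm:flex}
Let $(b_n)$ and $(\ell_n)$ be bounded, $\eps>0$ and $E>\pi^2/\eps^2$. Then there are lengths $\tilde\ell_n\in[\ell_n,\ell_n+\eps]$ such that $H_{\Gamma(b,\tilde\ell)}$ has a band at $E$.

Consequently:
\begin{enumerate}
\item[(a)] A sequence $(b_n)$ is the branching sequence of a radial metric tree with absolutely continuous spectrum if and only if it is bounded. The lengths can then be taken from any prescribed open interval.
\item[(b)] A radial tree can be approximated, uniformly in the edge lengths, by trees with the same branching numbers and with absolutely continuous spectrum if and only if $(b_n)$ and $(\ell_n)$ are bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k_0:=\sqrt E$ and write $\eps=\pi/k_0+10\eta$. The intervals
\[
\I_n:=[\ell_n+5\eta,\ \ell_n+5\eta+\pi/k_0]
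\]
are steering with $L=1$, since the rotation angle $k_0\ell$ runs through an interval of length $\pi$. Propositions \ref{prop:one} and \ref{prop:band} give lengths with $\dist(\tilde\ell_n,\I_n)\le3\eta$ whose transfer matrices are uniformly bounded near $k_0$. Lemma \ref{lem:bounded} yields the band. Together with Theorem \ref{thm:rigid}(a), this proves (a) and (b).
\end{proof}

In Theorem \ref{thm:flex} the energy is large when $\eps$ is small. The next theorem determines what can be done at a fixed energy.

\begin{theorem}\label{thm:energy}
Let $\Gamma=\Gamma(b,\ell)$ have bounded geometry, and let $E>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ belongs to the spectrum of every right limit of $\Gamma$.
\item[(b)] For every $\eps>0$ there are lengths with $\sup_n\abs{\tilde\ell_n-\ell_n}\le\eps$ such that $H_{\Gamma(b,\tilde\ell)}$ has a band at $E$.
\item[(c)] For every $\eps>0$ there are lengths with $\sup_n\abs{\tilde\ell_n-\ell_n}\le\eps$ such that $\sigma_\ac(H_{\Gamma(b,\tilde\ell)})$ meets $(E-\eps,E+\eps)$.
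\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Put $k_0:=\sqrt E$. Replacing $k_0$ by $k$ has the same effect on the transfer matrices as multiplying all lengths by $k/k_0$. By Lemma \ref{lem:steer}, the intervals $[(1-\delta)\ell_n,(1+\delta)\ell_n]$ are therefore steering for every $\delta\in(0,1)$. Take $\delta$ and $\eta$ small, with $\delta\sup_n\ell_n+3\eta\le\eps$. Then apply Propositions \ref{prop:one} and \ref{prop:band} and Lemma \ref{lem:bounded}.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Suppose $E\notin\sigma(A_\omega)$ for a right limit $\omega$, and let $\sup_n\abs{\tilde\ell_n-\ell_n}\le\eps<\inf_n\ell_n$. Passing to a subsequence, we find a right limit $\tilde\omega$ of $\Gamma(b,\tilde\ell)$ with the branching numbers of $\omega$ and with lengths within $\eps$ of those of $\omega$. Rescaling each edge turns the form of $A_{\tilde\omega}-E'$ into
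\[
\int_\R g\,\bigl(c^{-1}u'\overline{v'}-E'c\,u\overline v\bigr)\,dt
\]
on the form domain of $A_\omega$. Here $c$ is piecewise constant and $\norm{c-1}_\infty\le\eps/\inf_n\ell_n$. The point $E'$ lies in the resolvent set if and only if this form defines an isomorphism of the form domain onto its antidual. This is an open condition in $(c,E')$, and it holds at $(1,E)$. So for small $\eps$, depending only on $\Gamma$, $\omega$ and $E$, the interval $(E-\eps,E+\eps)$ misses $\sigma(A_{\tilde\omega})$. By \eqref{eq:LS}, (c) fails.
\end{proof}

The lengths can also be chosen in a stationary way. The following corollary applies in particular to independent, identically distributed branching numbers, and then gives an ergodic family of positive entropy with absolutely continuous spectrum.

\begin{corollary}\label{cor:random}
Let $\mathbb P$ be an ergodic shift-invariant probability measure on $\{2,\dots,B\}^\Z$, and let $\eps>0$. There is an ergodic stationary sequence $((b_n,\ell_n))_{n\in\Z}$ such that $(b_n)$ has law $\mathbb P$, all $\ell_n$ lie in $[1,1+\eps]$, and almost surely $H_{\Gamma(b,\ell)}$ has a band at every point of a nonrandom open interval.
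\end{corollary}

\begin{proof}
Take a sequence $b$ whose forward orbit is equidistributed for $\mathbb P$. The proof of Theorem \ref{thm:flex} gives $\tilde\ell_n\in[1,1+\eps]$ and an open interval $I$ with $\norm{\tilde T_{n,m}(k)}\le C$ for all $n<m$ and $k\in I$. All right limits inherit this bound, so Lemma \ref{lem:bounded} applies to their restrictions to $\N$. A weak limit of the empirical measures of $(b,\tilde\ell)$ is shift-invariant, is supported on the right limits, and projects to $\mathbb P$. Since $\mathbb P$ is ergodic, almost every ergodic component of this measure also projects to $\mathbb P$.
\end{proof}

\begin{remark}
Consider an aperiodic, uniformly recurrent tree of finite complexity, such as a Fibonacci tree. It has no absolutely continuous spectrum by \cite{ESS}. All its right limits have the same spectrum, and by Theorem \ref{thm:energy} a band can be opened at any point of this spectrum by an arbitrarily small change of the lengths.

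Our construction produces a single short band and gives no information on the rest of the spectrum. We do not know whether $(b_n)$ must be eventually periodic when the absolutely continuous spectrum is large, for instance when $\Lambda$ has positive upper density in $(0,\infty)$.
\end{remark}

\end{document}
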